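\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\par\nobreak\medskip}
\newcommand{\stat}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\medskip\noindent{\sl Proof.} }

\begin{document}

\begin{center}
{\bf A SHORT CONSTRUCTION OF THE PRINCIPAL SERIES\\[2pt]
OF THE QUANTUM ALGEBRA $U_q({\rm u}_{n,1})$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A short proof is given of the theorem of Groza, Iorgov and Klimyk that
the Gel'fand--Tsetlin formulas with two complex parameters define
representations of $U_q({\rm u}_{n,1})$. Only the commutators
$[e_r,f_s]$ are computed, and the only summation needed is one partial
fraction expansion. The $q$-Serre relations are deduced without
evaluating their matrix elements. The finite dimensional
Gel'fand--Tsetlin formulas are not assumed and are obtained along the
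way. Irreducible constituents, equivalences and $*$-representations
are then described by uniform criteria.
\end{abstract}

\head{1. Introduction}

\noindent
Finite dimensional irreducible representations of the quantum algebra
$U_q({\rm gl}_{n+1})$ are given by a $q$-analogue of the
Gel'fand--Tsetlin formulas. These formulas were found by Jimbo [1] and
proved by Ueno, Takebayashi and Shibukawa [2]. Groza, Iorgov and
Klimyk [3] replaced the two outer components of the highest weight by
complex parameters. Their main theorem (Theorem 1 in [3]) states that
the resulting operators on an infinite dimensional space still satisfy
the defining relations. This gives the principal series of the real
form $U_q({\rm u}_{n,1})$, from which the other results of [3] are
derived.

The proof in [3] starts from the finite dimensional formulas for the
subalgebra $U_q({\rm u}_n)$ and checks the remaining relations,
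including the cubic ones, by substitution. The diagonal part of
$[e_n,f_n]$ is found there through several auxiliary functional
identities and an induction on the rank. Another way to such
representations is continuation from the finite dimensional case. It
goes back to Gel'fand and Graev [4] and was developed for quantum
algebras by Futorny, Ramirez and Zhang [5]. That method takes the
theorem of [2] as its input.

The purpose of this paper is to prove the theorem of [3] from the
definitions, with very little calculation. There are three steps. A
non-diagonal matrix element of $[e_r,f_s]$ is a difference of two
products consisting of the same factors. A diagonal matrix element is
a sum of residues of one rational function. Finally, for suitable
integral parameters any given basis vector lies in a finite
dimensional invariant subspace, where the $q$-Serre relations hold
automatically; hence they hold for all parameters. Thus continuation
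is applied only to those relations which need no verification in the
finite dimensional case. The proof occupies sections 2--4. In
section 5, which is not needed for it, we derive the classification
results of [3] in a uniform form.

The ingredients have appeared before. The closest work is that of
Hersh and Lenart [6], who proved the classical finite dimensional
Gel'fand--Tsetlin formulas by checking the diamond and crossing
relations of Donnelly [7]. They use the lattice property of the set of
tableaux and a rational function identity, and our first two steps are
a $q$-analogue of their argument. The redundancy of the Serre relations
(Lemma 1) is known; see [7] for Lie algebras and Appendix B of [8] for
quantum algebras. Lemma 2 is a form of an identity of Milne (see [9]),
and the evaluation of commutators by residues is familiar from
realizations by difference operators such as those in [10]. Both
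lemmas are proved below. Our contribution is to combine these ideas
into a proof for the quantum principal series.

\head{2. The quantum algebra $U_q({\rm u}_{n,1})$}

\noindent
Let $q>0$, $q\ne 1$, and put $[x]=(q^x-q^{-x})/(q-q^{-1})$. The algebra
$U_q({\rm gl}_{n+1})$ has generators $k_i^{\pm1}$, $1\le i\le n+1$, and
$e_r$, $f_r$, $1\le r\le n$, with the relations
\begin{gather}
k_ik_i^{-1}=k_i^{-1}k_i=1,\qquad k_ik_j=k_jk_i, \label{r1}\\
k_ie_rk_i^{-1}=q^{\delta_{ir}-\delta_{i,r+1}}e_r,\qquad
k_if_rk_i^{-1}=q^{\delta_{i,r+1}-\delta_{ir}}f_r, \label{r2}\\
[e_r,f_s]=\delta_{rs}\,
\frac{k_rk_{r+1}^{-1}-k_r^{-1}k_{r+1}}{q-q^{-1}}, \label{r3}
\end{gather}
together with the $q$-Serre relations
\begin{equation}\label{serre}
\begin{aligned}
g_rg_s-g_sg_r&=0, & |r-s|&>1,\\
g_r^2g_s-[2]g_rg_sg_r+g_sg_r^2&=0, & |r-s|&=1,
\end{aligned}
\end{equation}
for $g=e$ and for $g=f$. The real form $U_q({\rm u}_{n,1})$ is this
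algebra with the involution $k_i^*=k_i$, $e_r^*=f_r$ for $r<n$, and
$e_n^*=-f_n$. The generators other than $e_n$, $f_n$, $k_{n+1}^{\pm1}$
generate $U_q({\rm u}_n)$. Adding $k_{n+1}^{\pm1}$ gives
$U_q({\rm u}_n\oplus{\rm u}_1)$.

As in [3], a representation of $U_q({\rm u}_{n,1})$ is an action on a
dense subspace of a Hilbert space which decomposes under
$U_q({\rm u}_n\oplus{\rm u}_1)$ into finite dimensional irreducible
representations with finite multiplicities. It is a
$*$-representation if it also respects the involution.

We shall need two lemmas.

\stat{Lemma 1.} {\it Operators on a finite dimensional space which
satisfy \eqref{r1}--\eqref{r3} also satisfy \eqref{serre}.}

\pf Fix $r\ne s$ and write $e=e_r$, $f=f_r$, $k=k_rk_{r+1}^{-1}$.
Consider the adjoint action on operators $X$:
\[
K(X)=kXk^{-1},\qquad E(X)=eX-kXk^{-1}e,\qquad F(X)=(fX-Xf)k .
\]
By \eqref{r1}--\eqref{r3} we have $KE=q^2EK$ and
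\[
(EF-FE)(X)=[e,f]Xk-kX[e,f]=\frac{K-K^{-1}}{q-q^{-1}}\,(X).
\]
Moreover $F(e_s)=0$ and $K(e_s)=q^{-p}e_s$, where $p=1$ if $|r-s|=1$
and $p=0$ otherwise. The usual induction for $U_q({\rm sl}_2)$ gives
\[
FE^t(e_s)=[t][p+1-t]\,E^{t-1}(e_s),\qquad t\ge1 .
\]
Since $K$ multiplies $E^t(e_s)$ by $q^{2t-p}$ and has finitely many
eigenvalues, some $E^t(e_s)$ vanishes. If $e_s\ne0$, the last formula
shows that the least such $t$ is $p+1$. So $E^{p+1}(e_s)=0$, which is
\eqref{serre} for $g=e$. The substitution $e_i\leftrightarrow f_i$,
$k_i\to k_i^{-1}$ preserves \eqref{r1}--\eqref{r3} and gives the case
$g=f$. This proves the lemma.

\stat{Lemma 2.} {\it Let $x_1,\dots,x_N$ be complex numbers and
$y_1,\dots,y_N$ distinct real numbers. Put
\[
R(z)=\prod_{p=1}^N\frac{[x_p-z]}{[y_p-z]},\qquad
\rho(y)=\lim_{z\to y}\,[y-z]R(z),\qquad
\sigma=\sum_{p=1}^N(x_p-y_p).
\]
Then $\rho(y_1)+\dots+\rho(y_N)=[\sigma]$.}

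\pf In the variable $\zeta=q^{2z}$ we have
$R=\prod_p(q^{x_p}-q^{-x_p}\zeta)/(q^{y_p}-q^{-y_p}\zeta)$. This
function has only simple poles. It equals $q^{\sigma}$ at $\zeta=0$ and
$q^{-\sigma}$ at $\zeta=\infty$, and its partial fraction expansion is
\[
R=q^{-\sigma}+(q-q^{-1})\sum_{p=1}^N\frac{\rho(y_p)}{1-q^{-2y_p}\zeta}.
\]
Setting $\zeta=0$ proves the lemma.

\head{3. The operators of the principal series}

\noindent
Fix integers ${\bf m}=(m_1\ge\dots\ge m_{n-1})$ and complex numbers
$c_1$, $c_2$. A tableau is an array of integers $M=(m_{jr})$,
$1\le j\le r\le n$, where $r$ is the number of the row. We put
$l_{jr}=m_{jr}-j$ and $l_j=m_j-j-1$, and adjoin the fixed row
\[
(l_{1,n+1},\dots,l_{n+1,n+1})=(c_1,l_1,\dots,l_{n-1},c_2).
\]
The tableau is called {\it admissible} if
\begin{equation}\label{adm}
l_{j,r+1}\ge l_{jr}>l_{j+1,r+1},\qquad 1\le j\le r\le n,
\end{equation}
where the two inequalities containing $c_1$ and $c_2$ are omitted.
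These are the betweenness conditions (11) and (16) of [3]. Admissible
tableaux label an orthonormal basis $|M\rangle$ of a Hilbert space.
The linear span of this basis is
${\cal D}=\bigoplus{\cal V}_{{\bf m}_n}$, where ${\cal V}_{{\bf m}_n}$
is spanned by the finitely many tableaux with $n$-th row
${\bf m}_n=(m_{1n},\dots,m_{nn})$.

For a position $u=(j,r)$, $r\le n$, we write $l_u=l_{jr}$ and denote by
$M^{\pm u}$ the tableau $M$ with this entry changed by $\pm1$. If $M$
and $M^{+u}$ are both admissible, we set
\begin{equation}\label{B}
B_u(M)=-\,\frac{\prod_{i=1}^{r+1}[l_{i,r+1}-l_u]\,
\prod_{i=1}^{r-1}[l_{i,r-1}-l_u-1]}
{\prod_{i\ne j}[l_{ir}-l_u][l_{ir}-l_u-1]}
=\alpha_u(M)\,\beta_u(M)\,w_u(M)^2 .
\end{equation}
Here $\alpha_u=\beta_u=1$ for $r<n$. For $r=n$ we take
$\alpha_u=[l_u-c_1]$ and $\beta_u=[c_2-l_u]$, and $w_u^2$ is the
expression for $B_u$ with the factor $-[c_1-l_u][c_2-l_u]$ deleted.

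The number $w_u(M)^2$ is positive. Indeed, the rows of $M$ and $M^{+u}$
are strictly decreasing in terms of the $l_{ir}$, so
$l_{ir}-l_u\ne0,1$ for $i\ne j$ and the denominator is positive. Leaving
aside $c_1$ and $c_2$, we see from \eqref{adm} that no factor of the
numerator vanishes. The negative ones are those with $i>j$ in the first
product and $i\ge j$ in the second. Their number is $2(r-j)+1$ for
$r<n$ and $2(n-j)$ for $r=n$. We take $w_u(M)>0$ and define operators on
${\cal D}$ by
\begin{gather}
k_i|M\rangle=q^{a_i}|M\rangle,\qquad
a_i=\sum_{j=1}^{i}l_{ji}-\sum_{j=1}^{i-1}l_{j,i-1}+i, \label{k}\\
e_r|M\rangle=\sum_u\alpha_u(M)\,w_u(M)\,|M^{+u}\rangle, \label{e}\\
f_r|M\rangle=\sum_u\beta_u(M^{-u})\,w_u(M^{-u})\,|M^{-u}\rangle .
\label{f}
\end{gather}
The sums run over the positions $u$ of the $r$-th row for which the new
tableau is admissible. These are formulas (12)--(14) and (17)--(20)
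of [3], where $w_u$ is denoted by $A^j_r$ for $r<n$ and by $\omega_j$
for $r=n$.

\head{4. The principal series representations}

\stat{Theorem 1.} {\it For all ${\bf m}$, $c_1$, $c_2$, formulas
\eqref{k}--\eqref{f} define a representation $T_{{\bf m},c_1,c_2}$ of
$U_q({\rm u}_{n,1})$. On each subspace ${\cal V}_{{\bf m}_n}$ the
element $k_{n+1}$ acts by a scalar, and $U_q({\rm u}_n)$ acts
irreducibly with highest weight ${\bf m}_n$.}

\pf Relations \eqref{r1} and \eqref{r2} are immediate from \eqref{k}.

\medskip
{\sl Step 1: non-diagonal matrix elements of \eqref{r3}.} The operator
$[e_r,f_s]$ can connect an admissible $M$ with an admissible $M'\ne M$
only if $M=N^{+v}$ and $M'=N^{+u}$, where $u\ne v$ lie in the rows $r$
and $s$, respectively. The two possible intermediate tableaux, $N$ and
$(N^{+u})^{+v}$, are the entrywise minimum and maximum of $M$ and $M'$.
Both are admissible, since minimum and maximum preserve \eqref{adm}.
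As $\alpha_u$ depends only on $l_u$ and $\beta_v$ only on $l_v$, the
matrix element equals
\[
\alpha_u(N)\,\beta_v(N)\,
\bigl(w_u(N)\,w_v(N)-w_u(N^{+v})\,w_v(N^{+u})\bigr).
\]
The two products in the parentheses are positive, so it suffices to
compare their squares. By \eqref{B}, these can differ only in the
factors containing both $l_u$ and $l_v$. For $|r-s|>1$ there are no
such factors. By symmetry in $u$ and $v$ there remain the cases $s=r+1$
and $s=r$. With $d=l_v-l_u$ taken in $N$, the factors in question
(of the numerators and of the denominators, respectively) are the two
sides of the equalities
\begin{gather*}
[d]\cdot[-d-1]=[d+1]\cdot[-d],\\
[d][d-1]\cdot[-d][-d-1]=[d+1][d]\cdot[1-d][-d].
\end{gather*}
Both hold because $[-x]=-[x]$. Hence the matrix element is zero.

\medskip
{\sl Step 2: diagonal matrix elements of \eqref{r3}.} These occur only
for $r=s$. Fix an admissible $M$ and put
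\[
R(z)=\frac{\prod_{i=1}^{r+1}[l_{i,r+1}-z]\,
\prod_{i=1}^{r-1}[l_{i,r-1}-1-z]}
{\prod_{i=1}^{r}[l_{ir}-z][l_{ir}-1-z]},\qquad
\rho(y)=\lim_{z\to y}\,[y-z]R(z).
\]
To the $2r$ moves $M\to M^{\pm u}$, $u=(j,r)$, we attach the zeros
$y_j^+=l_{jr}$ and $y_j^-=l_{jr}-1$ of the denominator. Call a move
allowed if $M^{\pm u}$ is admissible. For allowed moves \eqref{B} gives
$\rho(y_j^+)=B_u(M)$ and $\rho(y_j^-)=-B_u(M^{-u})$. Therefore
\begin{equation}\label{diag}
\langle M|\,[e_r,f_r]\,|M\rangle=-\sum_{\rm allowed}\rho(y_j^{\pm}).
\end{equation}
Label the $2r$ zeros $l_{i,r+1}$ and $l_{i,r-1}-1$ of the numerator as
$x_1^+=l_{1,r+1}$, $x_r^-=l_{r+1,r+1}$ and, for $1\le j<r$,
\[
x_j^-=\max(l_{j+1,r+1},\,l_{j,r-1}-1),\qquad
x_{j+1}^+=\min(l_{j+1,r+1},\,l_{j,r-1}-1).
\]
The conditions \eqref{adm} on the entry $l_{jr}$ then read
$x_j^-<l_{jr}\le x_j^+$, the bounds $c_1$ and $c_2$ being omitted. So
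if a move is not allowed, then $x_j^\pm=y_j^\pm$, and the corresponding
two factors of $R$ cancel. The points $y_j^\pm$ of the allowed moves
are distinct: the only possible coincidence is $y_j^-=y_{j+1}^+$, and
then either move would make $l_{jr}$ and $l_{j+1,r}$ equal. Thus, after
cancellation, Lemma 2 applies to $R$. Cancellation does not change
\[
\sigma=\sum_{j,\pm}(x_j^\pm-y_j^\pm)
=\sum_i l_{i,r+1}+\sum_i l_{i,r-1}-2\sum_i l_{ir}+1=a_{r+1}-a_r .
\]
Hence \eqref{diag} equals $[a_r-a_{r+1}]$, and \eqref{r3} holds.

\medskip
{\sl Step 3: the $q$-Serre relations.} Let $Y$ be the left hand side of
one of the relations \eqref{serre}, and fix an admissible $M$. The
basis does not depend on $c_1$ and $c_2$, and the coordinates of
$Y|M\rangle$ are Laurent polynomials in $q^{c_1}$ and $q^{c_2}$. Take
any integers $c_1\ge l_{1n}(M)$ and $c_2<l_{nn}(M)$. By \eqref{adm},
the admissible tableaux with $l_{1n}\le c_1$ and $l_{nn}>c_2$ span a
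finite dimensional subspace, which contains $|M\rangle$. It is
invariant, because the coefficient in \eqref{e} for raising
$l_{1n}=c_1$ and the coefficient in \eqref{f} for lowering
$l_{nn}=c_2+1$ vanish. By Lemma 1, $Y|M\rangle=0$. Our Laurent
polynomials thus vanish on a product of two infinite sets, so they are
zero. This proves \eqref{serre} for all $c_1$, $c_2$.

\medskip
All the relations are now established. It remains to identify the
restriction to ${\cal V}={\cal V}_{{\bf m}_n}$, on which $k_{n+1}$ is
scalar by \eqref{k}. Let $Z_r$ be the common kernel of
$e_1,\dots,e_{r-1}$ in ${\cal V}$. We claim, for $r\le n$, that $Z_r$
lies in the span of the tableaux with $m_{ji}=m_{jr}$ for all
$j\le i\le r$. This is trivial for $r=1$. To pass from $r$ to $r+1$ we
may fix the rows $r+1,\dots,n$. The tableaux in question then have
distinct weights $(a_1,\dots,a_r)=(m_{1r},\dots,m_{rr})$, so the
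corresponding part of $Z_{r+1}$ is spanned by some of them. If such a
tableau has an entry $m_{jr}<m_{j,r+1}$, the first such entry can be
raised, and $e_r|M\rangle\ne0$. The claim follows.

Thus $Z_n$ lies in a line of weight ${\bf m}_n$. On ${\cal V}$ our
formulas give a $*$-representation of $U_q({\rm u}_n)$, which is
therefore completely reducible. Every irreducible summand contains a
nonzero vector of $Z_n$, since all long enough products of
$e_1,\dots,e_{n-1}$ vanish on ${\cal V}$. Hence there is only one
summand, and the proof is complete.

\medskip
The assumption $c_1+c_2\in{\bf Z}$ made in [3] was not used. Note also
that, since $n$ and ${\bf m}$ are arbitrary, the last assertion of
Theorem 1 is the finite dimensional Gel'fand--Tsetlin theorem
of [1, 2].

\head{5. Irreducible representations and $*$-representations}

\noindent
Now let $m_0=c_1+c_2$ be an integer, and put $h=|\ln q|$. A shift of
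$(c_1,c_2)$ by $(\pi{\rm i}/h,-\pi{\rm i}/h)$ only changes the signs of
$e_n$ and $f_n$ and gives an equivalent representation. So we assume
$|{\rm Im}\,c_1|\le\pi/2h$. Then $[t-c_i]$ vanishes at an integer $t$
only if $t=c_i$.

Put $l_0=\infty$ and $l_n=-\infty$. The entries $l_{sn}$,
$1\le s\le n$, range independently over the intervals of integers
$I_s=(l_s,l_{s-1}]$. Cut these intervals between $c$ and $c+1$ for each
integer $c\in\{c_1,c_2\}$. A {\it box} is a product
$J=J_1\times\dots\times J_n$, where $J_s$ is one of the pieces
of $I_s$. An integer $t$ is called {\it inner} for $J$ if $t$ and $t+1$
lie in the same $J_s$. Let $T_J$ be given by \eqref{k}--\eqref{f} on the
span of the tableaux with $(l_{1n},\dots,l_{nn})\in J$, the terms
leaving $J$ being dropped. Finally, let $\Lambda$ be the collection
$(c_1,l_1,\dots,l_{n-1},c_2)$. We write $\Lambda\equiv\Lambda'$ if two
such collections agree up to order and modulo $\pi{\rm i}/h$.

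\stat{Theorem 2.} (a) {\it The irreducible constituents of
$T_{{\bf m},c_1,c_2}$ are the $T_J$, one for each box.}

(b) {\it Constituents $T_J$ and $T'_{J'}$ of $T_{{\bf m},c_1,c_2}$ and
$T_{{\bf m}',c_1',c_2'}$ are equivalent if and only if $J=J'$ and
$\Lambda\equiv\Lambda'$.}

(c) {\it $T_J$ is equivalent to a $*$-representation if and only if
$[t-c_1][t-c_2]>0$ for every inner $t$.}

\pf By Theorem 1, the ${\cal V}_{{\bf m}_n}$ are irreducible and
pairwise inequivalent under $U_q({\rm u}_n)$. Hence every invariant
subspace of ${\cal D}$ is a sum of some of them, and every intertwining
operator is scalar on each of them.

(a) Let $u=(s,n)$. If the rows ${\bf m}_n$ and ${\bf m}_n^{+u}$ both
occur, they admit a common $(n-1)$-th row, namely ${\bf m}$. Since
$w_u>0$, the block of $e_n$ from ${\cal V}_{{\bf m}_n}$ to
${\cal V}_{{\bf m}_n^{+u}}$ vanishes exactly when $l_{sn}=c_1$, and the
opposite block of $f_n$ exactly when $l_{sn}=c_2$. So every step inside
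a box is possible, while a cut can be crossed in at most one direction.
The boxes, suitably ordered, therefore give a composition series.

(b) An equivalence forces $J=J'$. Being diagonal, it preserves the
products $B_u(M)$, and hence the value of
$P(t)=\prod_{\lambda\in\Lambda}[\lambda-t]$ at each inner $t$. If $J$
is infinite, this determines $P$ as a Laurent polynomial in $q^t$, and
comparison of zeros gives $\Lambda\equiv\Lambda'$. If $J$ is finite,
then one cut bounds $J_1$ from above and the other bounds $J_n$ from
below. In this case $J_s=(\lambda_{s+1},\lambda_s]$, where
$\lambda_1>\dots>\lambda_{n+1}$ are the elements of $\Lambda$, so $J$
determines $\Lambda$.

Conversely, let $J=J'$ and $\Lambda\equiv\Lambda'$. The sums of
$\Lambda$ and $\Lambda'$ are integers congruent modulo $\pi{\rm i}/h$,
so they are equal. Hence $a_{n+1}$, $P$ and all $B_u(M)$ are the same
for both representations. On passing from $T_J$ to $T'_J$, the
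coefficient of $e_n$ for raising $l_{sn}=t$ is multiplied by a nonzero
number $\gamma(t)$ depending only on $t$. The opposite coefficient of
$f_n$ is then divided by $\gamma(t)$. Choose nonzero numbers $b(t)$
with $b(t+1)=\gamma(t)b(t)$ for all inner $t$. The map
$|M\rangle\to\prod_s b(l_{sn})\,|M\rangle$ is an equivalence.

(c) The scalar products invariant under
$U_q({\rm u}_n\oplus{\rm u}_1)$ are obtained from the original one by
multiplying it on each ${\cal V}_{{\bf m}_n}$ by a number
$b_{{\bf m}_n}>0$. The remaining condition $e_n^*=-f_n$ reads
\[
\frac{b_{{\bf m}_n^{+u}}}{b_{{\bf m}_n}}
=\frac{[t-c_1][t-c_2]}{|[t-c_1]|^2},\qquad
u=(s,n),\quad t=l_{sn}\ \mbox{inner}.
\]
Positivity of the right hand sides is necessary. It is also sufficient,
since a solution can then be taken in the product form used in (b).
This proves the theorem.

\medskip
Let us compare this with the lists in Theorems 2 and 3 of [3]. There is
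a single box exactly when $c_1$, $c_2$ are not integers or are both
among the $l_j$. Otherwise the elements of $\Lambda$ divide ${\bf Z}$
into $n+1$ or $n+2$ intervals $(\lambda',\lambda]$, and a box omits one
or two of them. The representations $R$ and $\tilde R$ of [3] with
subscript $-$ (respectively $+$) are the $T_J$ in which every $J_s$ is
the lowest (respectively highest) piece of $I_s$. If all omitted
intervals are bounded below, we can permute $\Lambda$ so that the cuts
are at their lower ends. By (b), $T_J$ is then equivalent to a
representation with subscript $-$. In the same way we get subscript $+$
if they are all bounded above. The equivalences listed in [3] identify
these two descriptions when both exist. If neither exists, $J$ is
finite and $T_J$ is finite dimensional.

For $*$-representations put $\delta=(c_1-c_2)/2$, so that
\[
[t-c_1][t-c_2]=[t-m_0/2]^2-[\delta]^2 .
\]
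For non-real $\delta$ this is real only if ${\rm Re}\,\delta=0$ or
$|{\rm Im}\,\delta|=\pi/2h$, and then it is positive. These cases give
the principal and the strange series. For real $\delta$, condition (c)
says that no inner $t$ lies between $c_1$ and $c_2$. If $c_1$ and $c_2$
are integers, this means that every $J_s$ between the two parameters is
a single point, which is expressed in [3] by means of dense sequences.
If they are not integers, it means that every integer between them is
one of the $l_j$, and we obtain the supplementary series. The last
condition also holds when there is no integer between $c_1$ and $c_2$.
This adds to the list in [3] such cases as $c_1=2/3$, $c_2=1/3$ with no
$l_j$ equal to $0$ or $1$.

\end{document}
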